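# Exact critical exponent and finite-size scaling in one-dimensional electron systems with long-range correlated disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the critical behavior of a tight-binding chain whose site energies have spectral density $S(k)\propto k^{-p}$ and width $W$. For every $p>1$ we prove that the localization length diverges at $W_c=4$ with the exponent $\nu=\max\{1,\ 1/2+2/(p-1)\}$. This formula replaces the numerical estimates and the empirical fit available so far, and it shows that $\nu<2$ exactly when $p>7/3$. For $2<p<5$ we also prove finite-size scaling on both sides of the transition: the transmission of a chain of length $L$ has a nontrivial limit law that depends only on $(W-4)L^{1/\nu}$.

## I. Introduction

Correlations in a random potential can suppress Anderson localization even in one dimension (1d) [1,2]. A much-studied example is the chain of de Moura and Lyra [3], whose site energies have spectral density $S(k)\propto k^{-p}$ and which shows a band of extended states for $p>2$.

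Shima, Nomura and Nakayama [4] confined these energies to $[-W/2,W/2]$ and found numerically a transition at $W_c=4$ in the band center. Assuming finite-size scaling, they obtained localization-length exponents $\nu\approx1.8$ for $p=2.5$ and $\nu\approx1.5$ for $p=3$. Both violate the Harris criterion $\nu>2/d$ [6]. They suspected that the variation of $\nu$ was a finite-size effect. Zhao, Duan and Zhang [5] extended the computation to other energies and to $2.25\le p\le4.5$, and proposed the fit $\nu=1+1.4e^{2-p}$. Other studies have examined the size-dependent normalization of the potential [7] and the onset of delocalization at $p=1$ [8,9]. To our knowledge, neither $\nu$ nor the scaling hypothesis has been derived.

The present work does both. We prove that

$$
\nu=\begin{cases}\dfrac12+\dfrac{2}{p-1},&1<p\le5,\\[2mm] 1,&p\ge5.\end{cases}\tag{1}
$$

The mechanism is tunneling through the highest peak of the potential. For $W=4+w$, this peak forms a barrier whose height is of order $w$. If the potential falls off as $|x|^\eta$ from its summit, the barrier has length of order $Lw^{1/\eta}$, which suggests $\nu=1/2+1/\eta$.

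Parts of this picture are known. Local band arguments give the mobility edges of slowly varying deterministic potentials [10], and Luck used semiclassical tunneling for self-affine ones [11]. Scaling arguments for extremes of $1/f^p$ signals suggest $\eta=\min\{(p-1)/2,2\}$ [12]. Mönch recently proved a limit theorem at the maximum of fractional Brownian motion with Hurst index below $1/2$ [13], which corresponds to $p<2$. A proof of Eq. (1) and of scaling must also control the summit for larger $p$, competing peaks, resonant tunneling, and reflection by the rest of the chain.

Section II defines the model and analyzes the potential near its maximum. Section III derives the exponent and the scaling law. Section IV discusses the Harris criterion and the remaining problems.

## II. Model and Method

### A. Correlated potentials

The Schrödinger equation is $\varepsilon_j\phi_j+\phi_{j+1}+\phi_{j-1}=E\phi_j$. We take $E=0$ except in Sec. III C. Fix $p>1$ and put

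$$H=\frac{p-1}2,\qquad \eta=\min(H,2),\qquad \nu=\frac12+\frac1\eta .$$

With independent standard Gaussian variables $a_k,a_k'$, define on the circle of length $2\pi$

$$X_K(x)=\sum_{k=1}^Kk^{-p/2}(a_k\cos kx+a'_k\sin kx),\qquad X=X_\infty .$$

The Fourier-filtered potential with zero mean and width $W$ is

$$\varepsilon_j=\frac W2\,\frac{X_N(x_j)}{M_L},\qquad M_L=\max_j|X_N(x_j)|,\tag{2}$$

where $x_j=2\pi j/L$ and $N=\lfloor L/2\rfloor$. We write $M=\max|X|$ and $w=W-4$.

We use the following standard facts on Gaussian series [14].

- Almost surely (a.s.), $\|X-X_N\|_\infty\le N^{-H+o(1)}$, and $X\in C^2$ if $p>5$.
- $M$ has all positive and negative moments.
- For $K<K'$, the supremum of $|X_{K'}-X_K|$ over an interval of length $2^{j+1}/K$ has root mean square at most $CK^{-H}\sqrt{j+1}$.

The maximizers of $X_K$ and of $|X|$ are a.s. unique [15]. By symmetry we may therefore compute laws conditionally on $\Omega_+=\{\max X>-\min X\}$.

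Below, $c$ and $C$ are positive constants, and $\|\cdot\|_q$ is the $L^q$ norm over the disorder.

### B. Localization length and transmission

The function $\psi_j=(-1)^j\phi_j$ satisfies $\psi_{j+1}+\psi_{j-1}=u_j\psi_j$, where $u_j=\varepsilon_j-E$. Define

$$\mathsf T(u)=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad \frac L{\xi_L}=\ln\|\mathsf T(u_{L-1})\cdots\mathsf T(u_0)\| .$$

Write $\operatorname{arccosh}_+x=\operatorname{arccosh}\max(x,1)$.

**Proposition 1.** For each $W$, almost surely

$$\xi^{-1}:=\lim_{L\to\infty}\xi_L^{-1}=\int_0^{2\pi}\frac{dx}{2\pi}\operatorname{arccosh}_+\frac{W|X(x)|}{4M}.\tag{3}$$

In particular, $\xi$ is finite if and only if $W>4$.

*Proof.* A product of $n\to\infty$ matrices $\mathsf T(u+o(1))$ has logarithmic norm $n[\operatorname{arccosh}_+(|u|/2)+o(1)]$. The upper bound follows from the spectral radius formula. The lower bound is trivial for $|u|\le2$ and follows from an invariant cone otherwise. Compactness gives uniformity for bounded $u$.

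Cut the chain into blocks of length of order $\ln^2L$. Separate them by triples of sites that avoid the site where $M_L$ is attained. The logarithmic norms of the blocks, divided by $L$, form a Riemann sum for Eq. (3). It thus suffices to show that joining two segments through a triple loses at most a factor $L^{-C}$ in norm.

Condition on $X_N$ at all sites outside a given triple, and normalize by the maximum modulus $M'$ over those sites. The values $u_1,u_2,u_3$ on the triple then have a fixed sum. Their density on this plane is at most $CL^{p-1}M'^2$, because the covariance of $(X_N(x_j))_j$ is at least $cL^{1-p}$ on mean-zero vectors.

The entries of $\mathsf T(u_3)\mathsf T(u_2)\mathsf T(u_1)$ are

$$u_1u_2u_3-u_1-u_3,\qquad 1-u_2u_3,\qquad u_1u_2-1,\qquad -u_2 .$$

They are linearly independent on every such plane. Hence the matrix element between any two unit vectors is a nonzero polynomial of degree at most three. By compactness and the polynomial sublevel bound [16], its modulus is below $\zeta$ on an area at most $C\zeta^{1/3}$ within $|u_i|\le W/2$.

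Choose the leading singular vectors of the two segments and $\zeta=L^{-3(p+5)}$. A union bound over the at most $L^3$ choices of segments and the Borel–Cantelli lemma finish the proof. ∎

To define the transmission, let $u=2\cos\vartheta$ with $0<\vartheta<\pi$, and put

$$\mathsf P(u)=\frac1{\sqrt2}\begin{pmatrix}e^{g}&e^{g}\\e^{-g}&-e^{-g}\end{pmatrix},\qquad g(u)=\frac14\ln\frac{2-u}{2+u}.$$

Then $\mathsf P\mathsf T\mathsf P^{-1}$ is a rotation through $\vartheta$. For $|u_i|,|u_j|<2$ set

$$\Gamma(i,j)=\ln\|\mathsf P(u_j)\mathsf T(u_{j-1})\cdots\mathsf T(u_i)\mathsf P(u_i)^{-1}\| ,\qquad \Gamma_L=\Gamma(0,L).$$

Between ideal leads with site energy $\varepsilon_0=\varepsilon_L$, the transmission coefficient is $1/\cosh^2\Gamma_L$. The quantity $L/\xi_L$ differs from $\Gamma_L$ by at most the contact term $2|g(u_0)|$.

### C. The potential near its maximum

Let $\tau_K$ be the maximizer of $X_K$, and define

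$$Z_K(t)=X_K(\tau_K+t),\qquad Y_K=Z_K(0)-Z_K,\qquad G_K(r)=\min_{r\le|t|\le\pi}Y_K(t).$$

We omit the index when $K=\infty$. By stationarity, $\tau_K$ is uniform and independent of $Z_K$. In terms of cosine and sine coefficients, the Cameron–Martin product is

$$(h,f)=\sum_k k^p(h_k^cf_k^c+h_k^sf_k^s),\qquad \|h\|_*^2=(h,h).$$

Suppose first that the maximum is taken over a finite uniform grid. By stationarity, the recentered field is then $X_K$ conditioned on the convex cone $\{f: f(0)\ge f\text{ on the grid}\}$. Such uses of stationarity are familiar from persistence problems [17]. Refining the grid yields two tools.

First, the Brascamp–Lieb inequalities [18] for a Gaussian measure conditioned on a convex set give

$$\|(h,Z_K)-\mathbb E(h,Z_K)\|_q\le C_q\|h\|_*,\qquad \operatorname{Var}F(Z_K)\le\sup\|\nabla F\|_*^2 .\tag{4}$$

We use these only for linear functionals continuous in the supremum norm, and for bounded smooth functions of finitely many of them. The grid limit then follows by dominated convergence.

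Second, let $h$ be smooth, with zero mean and no modes above $K$, and suppose $h\le h(0)$ near $0$. Let $\Omega_h$ be the event that $Z_K+h$ has its unique maximum at $0$. Then, for $F\ge0$,

$$\mathbb EF(Z_K)\ge\mathbb E\big[F(Z_K+h)\,e^{-(h,Z_K)-\|h\|_*^2/2};\ \Omega_h\big].\tag{5}$$

On a grid, this is the Cameron–Martin formula restricted to fields that lie in the cone both before and after the shift. Fatou's lemma gives the limit for bounded continuous $F$, and hence an inequality between measures.

Let $\mu_{k,K}$ be the mean of the $k$th cosine coefficient of $Z_K$. This coefficient is at least the change in $\max X_K$ caused by adding the $k$th mode. Jensen's inequality therefore gives $\mu_{k,K}\ge0$. The sine coefficients have zero mean by reflection symmetry.

**Lemma 1.** The numbers

$$A_{K'}=\sup_{0\le K<K'}(K+1)^H\sum_{k>K}\mu_{k,K'}$$

are bounded for $1\le K'\le\infty$. The variables $K|\tau-\tau_K|$ are tight, and

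$$\mathbb P(G(r)\le s)\le Cs/r^\eta .\tag{6}$$

*Proof.* For $n\le K$ take $h=n^{-1}\sum_{k\le n}\cos kt$. It is maximal at $0$, and $h(0)-h(t)\ge c$ for $1/n\le|t|\le\pi$. Also $\|h\|_*\le n^H$, and dyadic summation gives $\mathbb E(h,Z_K)\le CA_Kn^H$. Equation (5) for $sh$ and Jensen's inequality yield

$$\mathbb P(G_K(1/n)\ge cs)\ge\exp(-CA_Ksn^H-s^2n^{2H}/2).$$

Consequently

$$\mathbb P(G_K(r)\le s)\le C(1+A_K)\,s/r^H\qquad(r\ge1/K).\tag{7}$$

Now let $1\le K<K'$, and put

$$D=X_{K'}-X_K,\qquad D_j=K^H\sup_{|t|\le2^j/K}|D(\tau_K+t)|.$$

The variable $D_j$ is independent of $X_K$, and $\|D_j\|_2\le C\sqrt{j+1}$. Let $j_*$ be the least $j\ge0$ with $|\tau_{K'}-\tau_K|\le2^j/K$. If $j_*=j\ge1$, comparison of $X_{K'}$ at the two maximizers gives $G_K(2^{j-1}/K)\le2K^{-H}D_j$. By Eq. (7),

$$\mathbb P(j_*=j)\le C(1+A_K)\sqrt{j+1}\,2^{-jH}.\tag{8}$$

It follows that

$$K^H\sum_{k>K}\mu_{k,K'}=K^H\,\mathbb ED(\tau_{K'})\le\sum_j\|D_j\|_2\,\mathbb P(j_*=j)^{1/2}\le C\sqrt{1+A_K}.$$

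The term $K=0$ is $\mathbb E\max X_{K'}\le C$. Thus

$$A_{K'}\le C\Big(1+\sup_{K<K'}A_K\Big)^{1/2}.$$

Induction bounds $A_{K'}$ uniformly for finite $K'$, and the same inequality then bounds $A_\infty$.

Equation (8) now gives tightness, and Eq. (7) gives Eq. (6) for $H\le2$. For $H>2$, repeat the first step with $h=\cos t$. ∎

For a functional $\Lambda(f)=\sum(c_kf_k^c+c_k'f_k^s)$, Lemma 1 bounds the mean and Eq. (4) bounds the fluctuation. Uniformly in $K$,

$$\|\Lambda(Z_K)\|_q\le C_q\sum_{i\ge0}2^{-iH}\max_{2^i\le k<2^{i+1}}(|c_k|+|c'_k|).\tag{9}$$

**Lemma 2.** Let $0<\alpha<\min(H,1)$, $0<r\le2\pi$ and $1/r\le N\le\infty$. For $p\ne5$,

$$\Big\|\sup_{|t|,|t'|\le r}\frac{|X_N(\tau+t)-X_N(\tau+t')|}{(|t-t'|/r)^\alpha}\Big\|_q\le C_qr^\eta .\tag{10}$$

For $p=5$ the bound has an extra factor $\ln(10/r)$.

*Proof.* Split $Z=Z_<+Z_>$ at wavenumber $1/r$. Equation (9) gives $\|Z_<''(t)\|_q\le Cr^{\eta-2}$, with the logarithm if $p=5$. It also gives

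$$\|Z_>(t)\|_q\le Cr^H,\qquad \|Z_>(t)-Z_>(t')\|_q\le Cr^H(|t-t'|/r)^\alpha,$$

and the same bounds after truncation at $N$. Since $Z(\pm r)\le Z(0)$, Taylor's formula implies $\|Z_<'(0)\|_q\le Cr^{\eta-1}$, again with the logarithm if $p=5$. Kolmogorov's criterion, applied with a slightly larger $\alpha$, proves the claim. ∎

We next magnify the summit by setting $Y^\lambda(t)=\lambda^\eta Y(t/\lambda)$. For $p>5$ this converges a.s. to $\mathcal Y(t)=|X''(\tau)|t^2/2$, and $X''(\tau)\neq0$ by Eq. (6). The next lemma treats $p<5$. For $p<2$ it is a periodic counterpart of the theorem of Ref. [13].

**Lemma 3.** Let $1<p<5$. As $\lambda\to\infty$, the pair $(X,Y^\lambda)$ converges in law, locally uniformly, to $(X,\mathcal Y)$ with $\mathcal Y$ independent of $X$. The process $\mathcal Y$ is self-similar with index $H$, is positive away from $0$, and tends to infinity as $|t|\to\infty$.

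*Proof.* Lemma 2 gives tightness. Equation (6) gives positivity and growth for every limit point. Self-similarity will follow from convergence, so it remains to identify the limit.

*Step 1: loss of memory.* Fix a real $\varphi\in C_c^\infty(\mathbb R)$ with $\int\varphi=\int t\varphi=0$. For a function $U$ and a point $\sigma$, put

$$\Phi_\lambda(U,\sigma)=\exp\Big(-i\lambda^H\!\int\varphi(t)\,U(\sigma+t/\lambda)\,dt\Big),\qquad \bar\Phi(\lambda)=\mathbb E\Phi_\lambda(X,\tau).$$

We claim that $(U,\sigma)=(X,\tau)$ satisfies

$$\mathbb E\big[\Xi\,\big(\Phi_\lambda(U,\sigma)-\bar\Phi(\lambda)\big)\big]\to0\quad\text{for every integrable }\Xi.\tag{11}$$

Write $\Phi_\lambda(X,\tau)=e^{i(h_\lambda,Z)}$. Since $|\hat\varphi(k)|\le C\min(k^2,1)$ and $H<2$, the norms $\|h_\lambda\|_*$ are bounded and each Fourier coefficient of $h_\lambda$ tends to zero. Every sequence $\lambda_i\to\infty$ thus has a subsequence with $|(h_{\lambda_i},h_{\lambda_j})|\le2^{-j}$ for $i<j$. By Eq. (4), the average of its first $n$ variables $\Phi_{\lambda_i}$ has variance $O(1/n)$. This excludes a nonzero subsequential limit in Eq. (11).

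*Step 2: other local maxima.* Let $J$ be a short closed interval, and let $h$ be smooth, of zero mean, and maximal exactly on $J$. The law of $X+nh$ is equivalent to that of $X$, so Eq. (11) holds at its global maximizer. If $X|_J$ has a unique maximizer and it is interior, that point is the global maximizer of $X+nh$ for large $n$. Hence Eq. (11) holds at that point, on that event.

Call a random function $U$ *admissible* if, on every sufficiently short interval, its law is absolutely continuous with respect to that of $X$. Then Eq. (11) holds at any random strict local maximizer $\sigma$ of $U$. To see this, partition according to a rational interval in which $\sigma$ is the unique maximizer and is interior. Then condition $\Xi$ on $U$ in that interval and absorb the Radon–Nikodym density into $\Xi$.

*Step 3: two admissible processes.* These are $b^HX(\cdot/b)$ for $b>0$, and the stationary Gaussian process $B$ with covariance $\int_1^\infty k^{-p}\cos kt\,dk$.

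By Poisson summation, their covariances differ from that of $X$ by functions smooth near $0$. Cut off such a difference and separate its positive and negative Fourier coefficients. This shows that the two processes agree in law on short intervals once an independent smooth Gaussian process is added to each.

Adding such a process preserves the measure class, because each Cameron–Martin space contains an extension of every smooth $f$ on $J$. This is clear in the periodic cases. For $B$, let $\Pi$ project on frequencies $|k|\le1$, and take a smooth compactly supported $0\le\chi\le1$ equal to $1$ on $J$. The compact operator $\chi\Pi\chi$ has norm below $1$, since no nonzero band-limited function has compact support. So $v-\chi\Pi\chi v=\chi f$ has a smooth solution, and $(1-\Pi)\chi v$ is the required extension.

Applying Eq. (11) to $b^HX(\cdot/b)$ gives

$$\bar\Phi(b\lambda)-\bar\Phi(\lambda)\to0\qquad\text{for each }b>0.\tag{12}$$

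*Step 4: uniqueness up to an affine function.* Let $Y^{\lambda_n}\to\mathcal Y$ in law, and put $K=\lfloor\lambda\rfloor$. The field $\lambda^H(X-X_K)(\tau_K+t/\lambda)$ is independent of $X_K$ and converges in law to $B$. The functions $-\lambda^HY_K(t/\lambda)$ vanish at $0$ together with their first derivatives, and Eq. (9) bounds all their higher derivatives. They are therefore tight in $C^\infty_{\rm loc}$. Finally, $\lambda(\tau-\tau_K)$ is tight.

Passing to a subsequence, we obtain

$$\mathcal Y(t)=U(\sigma)-U(\sigma+t),\qquad U=f+B,$$

with $f$ smooth and independent of $B$. This $U$ is admissible, and $\sigma$ is its strict maximizer.

By Eq. (12), $\mathbb E\Phi_b(U,\sigma)=\lim_n\bar\Phi(b\lambda_n)$ does not depend on $b$. Equation (11) for $(U,\sigma)$ then shows that $\bar\Phi(b)$ converges as $b\to\infty$. Thus $\mathcal Y$ modulo affine functions has a unique, self-similar law. By Step 1 it is independent of $X$ in any joint limit.

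*Step 5: the affine part.* We have $\mathcal Y(0)=0$. The slope is determined as well if $\inf_{t>0}\mathcal Y(t)/t=0$ a.s. For $H\ne1$ this follows from $\mathbb E\mathcal Y(t)\le Ct^H$.

For $H=1$ we use a limit of Eq. (5), valid for all $H<2$. Take $h\in C_c^\infty(\mathbb R\setminus\{0\})$ and shift by $s\lambda^{-H}h(\lambda\,\cdot)$ minus its mean. Equation (9) bounds the exponent, so there is an integrable $\Xi_h$ with

$$\mathbb EF(\mathcal Y)\ge\mathbb E\big[F(\mathcal Y-sh)\,e^{-s\Xi_h-Cs^2};\ \mathcal Y>sh\text{ on }\operatorname{supp}h\big].\tag{13}$$

Put $a(b)=\inf_{0<t<b}\mathcal Y(t)/t$. The difference $a(b)-a(\infty)$ is unchanged by adding a linear function, so for $H=1$ its law does not depend on $b$. It tends to zero as $b\to\infty$, and therefore $a(1)=a(\infty)$ a.s.

Suppose that $a(\infty)>0$ with positive probability. Then some $h$ in a countable dense subset of $C_c^\infty(1,3)$ satisfies, with positive probability, both $\mathcal Y>h$ on $[1,3]$ and $\mathcal Y(2)-h(2)<2a(\infty)$. On this event $\mathcal Y-h$ violates $a(1)=a(\infty)$. This contradicts Eq. (13). ∎

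For $p\neq5$ we define the *barrier profile*

$$V(t)=4\mathcal Y(t)/M,$$

where $(M,\mathcal Y)$ is the limit of $(M,Y^\lambda)$ conditioned on $\Omega_+$. For $p<5$, $V$ is self-similar with index $H$.

Equation (13) has two further consequences for $p<5$ and $0\le\chi\in C_c^\infty(\mathbb R\setminus\{0\})$. The law of $V+s\chi$, with $s>0$, is absolutely continuous with respect to that of $V$. Their total variation distance tends to zero with $s$.

## III. Analytical Results

### A. The $W$-dependence of the localization length

**Theorem 1.** Let $p>1$, and let $\nu$ be given by Eq. (1). Almost surely,

$$\lim_{w\downarrow0}\frac{\ln\xi}{\ln(1/w)}=\nu .$$

If $p\ne5$, then $w^\nu\xi$ converges in law to $1/\mathcal A$, where

$$\mathcal A=\frac1{\sqrt{8\pi^2}}\int_{\mathbb R}\sqrt{(1-V(t))_+}\,dt\in(0,\infty).$$

In this case the geometric mean and all positive moments obey

$$e^{\mathbb E\ln\xi}\sim e^{-\mathbb E\ln\mathcal A}\,w^{-\nu},\qquad \mathbb E\xi^q\sim\mathbb E[\mathcal A^{-q}]\,w^{-q\nu},$$

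with finite positive amplitudes.

*Proof.* Let $p\ne5$, $\lambda=w^{-1/\eta}$ and $u=WX/2M$. On $\Omega_+$ we have $u>-2$ everywhere for small $w$, and

$$u(\tau+t/\lambda)-2=\frac w2\Big[1-\frac WMY^\lambda(t)\Big].$$

By Eq. (6), the bracket is negative for all $R\le|t|\le\pi\lambda$, except with a probability that tends to zero as $R\to\infty$, uniformly in $w$. Insert $\operatorname{arccosh}(u/2)\sim\sqrt{u-2}$ into Eq. (3). The convergence of $(M,Y^\lambda)$ gives $w^{-\nu}\xi^{-1}\to\mathcal A$ in law.

Next we bound both tails, for $w\le1\le R$. The integrand in Eq. (3) is at most $\sqrt{w/2}$. It vanishes unless $X$ is within $Mw$ of its maximum or its minimum. Hence

$$\mathbb P(w^\nu\xi<1/R)\le2\,\mathbb P\big(G(Rw^{1/\eta})\le Mw\big)\le CR^{-\eta/2},\tag{14}$$

where we separated the event $M>R^{\eta/2}$ and used Eq. (6).

Conversely, on $\Omega_+$ the inequality $Y\le Mw/2W$ on $[-r,r]$ implies $\xi^{-1}\ge cr\sqrt w$. Take $r=w^{1/\eta}/R$. Lemma 2 and the negative moments of $M$ give, for every $q$,

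$$\mathbb P(w^\nu\xi>CR)\le C_qR^{-q}.\tag{15}$$

These bounds make the logarithm and all positive powers of $w^\nu\xi$ uniformly integrable, which proves the asymptotics of the means.

For $p=5$, Eq. (14) is unchanged and Eq. (15) acquires a power of $\ln(10R/w)$. For any $p>1$, take $w=2^{-n}$ and $R=2^{\beta n}$ with arbitrary $\beta>0$. The Borel–Cantelli lemma and the monotonicity of $\xi$ in $W$ give the almost sure limit. ∎

For $p>5$ the amplitude is explicit: $\mathcal A=\frac18\sqrt{M/|X''(\tau)|}$ on $\Omega_+$.

Table I compares Eq. (1) with published estimates. All four confidence intervals of Ref. [4] contain the exact value. The estimates of Ref. [5] at $p=4$ and $p=4.5$ lie about $0.03$ above it, slightly outside their error bars.

**Table I.** The exponent $\nu$ at $E=0$. Parentheses give the published 95% confidence intervals.

| $p$ | Eq. (1) | Ref. [4], extended | Ref. [4], localized | Ref. [5] |
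|---|---|---|---|---|
| 2.25 | 2.100 | | | 2.15(5) |
| 2.5 | 1.833 | 1.79(8) | 1.87(4) | 1.86(4) |
| 3 | 1.500 | 1.58(8) | 1.51(2) | 1.51(1) |
| 3.5 | 1.300 | | | 1.31(1) |
| 4 | 1.167 | | | 1.20(2) |
| 4.5 | 1.071 | | | 1.10(2) |

### B. Finite-size scaling

The critical region is described by the equation

$$8\pi^2\psi''=(z-V(t))\psi .\tag{16}$$

Let $\Gamma^R(z)$ be the logarithmic norm of its propagator from $-R$ to $R$. At the endpoints we use the coordinates $(\kappa^{1/2}\psi,\kappa^{-1/2}\psi')$, where $\kappa^2=(V-z)/8\pi^2$. This requires $V(\pm R)>z$, which has probability tending to one as $R\to\infty$.

**Theorem 2.** Let $2<p<5$. For every real $z$, $\Gamma^R(z)$ converges in probability as $R\to\infty$ to a finite variable $\Gamma^\infty(z)$, which is not a.s. zero. If

$$W=4+zL^{-1/\nu},$$

then $\Gamma_L\to\Gamma^\infty(z)$ in law. Moreover, in law,

$$\Gamma^\infty(z)\to0\quad(z\to-\infty),\qquad z^{-\nu}\Gamma^\infty(z)\to\mathcal A\quad(z\to+\infty).$$

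The main task is to show that the chain is transparent away from the summit. We adapt the dyadic decomposition and energy averaging of Christ and Kiselev [19], keeping track of the distance to the band edge.

For a sequence $u_0,\dots,u_{n'}$ in $(-2,2)$, put $b_j=g(u_{j+1})-g(u_j)$ and $\theta_j=\sum_{i\le j}\vartheta(u_i)$. Pad the $b_j$ with zeros so that their number is a power of two. For dyadic blocks $I$ define

$$S_I=\sum_{j\in I}b_je^{2i\theta_j},\qquad \Sigma_l^2=\sum_{|I|=2^l}|S_I|^2,\qquad \Sigma(u)=\sum_l\Sigma_l .$$

**Lemma 4.** (a) We have $\min\{1,\Gamma(0,n')\}\le4\Sigma(u)$.

(b) Let $1/2<\alpha<1$, $0<\Delta\le y\le4$, $\mathcal K\ge2$, $n\ge n'$ and $m=n\sqrt y\ge1$. Suppose that

$$|u_i-u_j|\le\omega(|i-j|/n)^\alpha,\qquad y/\mathcal K\le4-(u_j+s)^2\le\mathcal Ky\quad(|s|\le2\Delta).$$

Then

$$\frac1\Delta\int_{-\Delta}^\Delta\Sigma(u+s)\,ds\le C\mathcal K^C\,\frac{\omega}{\sqrt{y\Delta}}\,m^{1/2-\alpha}\ln(2m).$$

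*Proof.* (a) We have $\mathsf P(u_{j+1})\mathsf P(u_j)^{-1}=\operatorname{diag}(e^{b_j},e^{-b_j})$. After the rotations are removed, the transfer matrix becomes an ordered product of matrices $e^{\mathsf B_j}$ with $\|\sum_{j\in I}\mathsf B_j\|=|S_I|$.

Let $e_I$ be the norm of $\prod_Ie^{\mathsf B_j}-1-\sum_I\mathsf B_j$. If the halves of $I$ are labeled $1$ and $2$, then

$$1+e_I\le(1+e_1)(1+e_2)+|S_1S_2|+|S_1|e_2+|S_2|e_1 .$$

We may assume $\Sigma\le1/4$. The sums $r_l=\sum_{|I|=2^l}\ln(1+e_I)$ satisfy $r_0\le\Sigma_0^2$ and, as long as $r_l\le1$,

$$r_{l+1}\le(1+2\Sigma_l)r_l+\Sigma_l^2 .$$

By induction $r_l\le2\Sigma^2e^{2\Sigma}\le\Sigma$. At the top level this gives $\Gamma\le2\Sigma$.

(b) Here $\lesssim$ allows a factor $C\mathcal K^C$. For $1\le a\le3$,

$$|g^{(a)}|\lesssim y^{-a},\qquad|\vartheta^{(a)}|\lesssim y^{1/2-a},\qquad|e^{2i\vartheta}-1|\lesssim y^{1/2}.$$

Let $n_0\ge1$ be the least power of two with $n_0\ge y^{-1/2}$. Consider a block with $|I|\le n_0$ that starts at $j_0$. Summation by parts against $g(u_j+s)-g(u_{j_0}+s)$ gives

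$$|\partial_s^a(e^{-2i\theta_{j_0}}S_I)|\lesssim y^{-a}\,\frac\omega y\Big(\frac{|I|}n\Big)^\alpha,\qquad a=0,1,2.\tag{17}$$

Since $\alpha>1/2$, the levels $2^l\le n_0$ contribute $\lesssim(\omega/y)m^{1/2-\alpha}$ to $\Sigma$.

For the higher levels, expand $|S_I|^2$ over pairs of blocks of length $n_0$. There are $O(m)$ such blocks. If two of them start $an_0$ sites apart, their relative phase $\Theta(s)$ satisfies

$$|\Theta'|\gtrsim a/y,\qquad|\Theta''|\lesssim a/y^2,\qquad|\Theta'''|\lesssim a/y^3,$$

the first bound because $\vartheta'$ has constant sign. Average with a smooth cutoff on the scale $\Delta$ and integrate by parts twice. By Eq. (17), the pair contributes

$$\lesssim(\omega/y)^2m^{-2\alpha}\min\{1,(y/a\Delta)^2\}.$$

Summing over pairs bounds the average of $\Sigma_l^2$ by $\lesssim m^{1-2\alpha}\omega^2/(y\Delta)$. There are $O(\ln 2m)$ higher levels, and the Cauchy–Schwarz inequality completes the proof. ∎

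The energy in Theorem 2 is fixed, so the average over $s$ must come from the disorder. Equation (5) supplies it. Put

$$\ell=L^{-2/(H+2)},\qquad \ell'=\max(1,z)^{1/H}\ell .$$

Then $w=z\ell^H\le\ell'^H$. By Sec. II A and Lemma 2, on $\Omega_+$,

$$\|X-X_N\|_\infty+|M_L-M|=o(\ell^H)\quad\text{in probability}.\tag{18}$$

Let $j_\pm$ be the sites nearest to $\tau\pm R\ell'$. Since $\tau$ is uniform, $0<j_-<j_+<L$ with probability tending to one. Define $\Gamma_{\rm out}=\Gamma(0,j_-)+\Gamma(j_+,L)$, and set it to infinity if it is undefined.

**Lemma 5.** For $2<p<5$,

$$\lim_{R\to\infty}\ \sup_z\ \limsup_{L\to\infty}\ \mathbb E[\min(1,\Gamma_{\rm out});\Omega_+]=0 .$$

*Proof.* Condition on $\tau$, which does not change the law of $Z$. Cover the outer region by the shells $d\le\pm(x-\tau)\le2d$, where $d=2^{-i}\pi>R\ell'/2$ and $i\ge1$. The innermost shells may be truncated, and site $0$ may cut one shell in two. The estimate below applies to each resulting piece. By symmetry, consider a shell on the right.

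Put $\rho=d/\ell'$ and $\mathcal K=\rho^\beta$ with a small $\beta>0$. Fix $\alpha\in(1/2,\min(H,1))$, which is possible because $p>2$. Let $h=\chi(\cdot/d)$, where $\chi\in C_c^\infty(1/2,3)$ has zero integral and equals $1$ near $[1,2]$. Then $\|h\|_*\le Cd^{-H}$, and $\|(h,Z)\|_1\le Cd^{-H}$ by Eq. (9).

Let $\mathcal G$ be the set of profiles $Z$, with unique maximum at $0$, such that:

1. $\mathcal K^{-1}\le M\le\mathcal K$, $M+\min X\ge\mathcal K^{-1}$, and the left side of Eq. (18) is at most $\ell^H$;
2. $G(d/2)\ge d^H/\mathcal K$;
3. the supremum in Eq. (10), with $r=3d$, is at most $\mathcal Kd^H$;
4. $|(h,Z)|\le\mathcal Kd^{-H}$.

On $\Omega_+$, the first condition holds for all shells at once, except with a probability that vanishes as $L\to\infty$ and then $R\to\infty$. Each other condition fails with probability at most $C/\mathcal K$. These bounds sum to $O(R^{-\beta})$ over the shells.

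Put $y=d^H+\max(-w,0)$. We have the identity

$$2-u_j=-\frac w2+\frac W{2M_L}\big(M_L-X_N(x_j)\big).\tag{19}$$

For large $R$ and $L$, it shows that on $\mathcal G$ the sites of the shell satisfy

$$c\mathcal K^{-2}y\le2-u_j\le C\mathcal K^2y,\qquad 2+u_j\ge c\mathcal K^{-2}.$$

Let $s_0=d^H\mathcal K^{-4}$, and add $sh$ with $|s|\le2s_0$ to a profile in $\mathcal G$. The maximum stays at $0$. Up to errors smaller than every power of $1/L$, $M_L$ is unchanged and each $u_j$ in the shell increases by $sW/2M_L$. These errors come from the modes of $h$ above $N$, and they are that small because $Nd\ge cL^{H/(H+2)}$. They are negligible because $\Sigma$ is Lipschitz here with a constant polynomial in $L$.

For $|s|\le s_0$, the exponential factor in Eq. (5) is at least $1/e$ on $\mathcal G$. Therefore

$$\mathbb E[(1_{\mathcal G}\Sigma)(Z)]\le e\,\mathbb E[(1_{\mathcal G}\Sigma)(Z-sh)] .$$

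Average over $|s|\le s_0$. For fixed $Z$, either the integrand vanishes identically, or some $Z-s'h$ lies in $\mathcal G$. In the latter case apply Lemma 4(b) around that profile, with $C\mathcal K^4$ in place of $\mathcal K$ and with

$$n\asymp Ld,\qquad\omega\le C\mathcal Kd^H,\qquad\Delta=s_0W/M_L,\qquad m\ge c\rho^{1+H/2}.$$

We obtain $\mathbb E[\Sigma;\mathcal G]\le C\rho^{C\beta-c}$, where the constants in the exponent do not depend on $\beta$. For small $\beta$, these bounds sum to a negative power of $R$. Lemma 4(a) and the subadditivity of $\Gamma$ finish the proof. ∎

*Proof of Theorem 2.* *Convergence.* Condition on $\Omega_+$. In the variable $t=(x-\tau)/\ell$, the squared lattice spacing is $4\pi^2\ell^H$. By Eq. (19),

$$\psi_{j+1}-2\psi_j+\psi_{j-1}=\tfrac12\ell^H\big(z-V_L(t_j)\big)\psi_j,$$

where

$$V_L(t)=\frac W{M_L\ell^{H}}\big(M_L-X_N(\tau+\ell t)\big).$$

Lemma 3 and Eq. (18) give $V_L\to V$ in law, locally uniformly. The difference scheme therefore converges to Eq. (16) on bounded intervals. Where $V>z$, the coordinates defined by $\mathsf P(u_j)$ converge to $(\kappa^{1/2}\psi,\kappa^{-1/2}\psi')$, up to a common scalar.

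Thus $\Gamma(j_-,j_+)$ converges in law to $\Gamma^{R\ell'/\ell}(z)$, jointly for any two values of $R$. The exceptional event, on which the limit is undefined, has probability tending to zero as $R\to\infty$, uniformly in $z$.

A $2\times2$ matrix of determinant one has the same norm as its inverse, so

$$|\Gamma_L-\Gamma(j_-,j_+)|\le\Gamma_{\rm out}.$$

Lemma 5 now shows that $\Gamma^R(z)$ is Cauchy in probability and that $\Gamma_L\to\Gamma^\infty(z)$ in law. It also shows that, as $R\to\infty$,

$$\Gamma^\infty(z)-\Gamma^{R\ell'/\ell}(z)\to0\quad\text{in probability, uniformly in }z.\tag{20}$$

*Nontriviality.* Suppose that $\Gamma^\infty(z)=0$ a.s. By absolute continuity, $\Gamma^R(z)\to0$ in probability also for the potential $V+\chi$, whenever $0\le\chi\in C_c^\infty(1,2)$. Let $\mathsf U_\chi$ be its propagator across $[1,2]$. Then $\mathsf U_\chi\mathsf U_0^{-1}$ is conjugate to matrices whose norms tend to one, so its trace lies in $[-2,2]$. By separability this holds a.s. for all such $\chi$ at once.

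Let $\chi$ approach $8\pi^2s(\delta_{t_1}+\delta_{t_2})$. The trace tends to $2-s^2\psi(t_2)^2$, where $\psi$ solves Eq. (16) with $\psi(t_1)=0$ and $\psi'(t_1)=1$. For $t_2$ close to $t_1$ this is unbounded in $s$, a contradiction.

*The limit $z\to-\infty$.* For fixed $R$, the generator of Eq. (16) in free-wave coordinates is antisymmetric up to $O(|z|^{-1/2})$. Hence $\Gamma^R(z)\to0$, and Eq. (20) gives the claim.

*The limit $z\to+\infty$.* Put $\hbar=\sqrt{8\pi^2}\,z^{-\nu}$. By self-similarity and Eq. (20), it suffices to treat $\hbar^2\psi''=(1-V)\psi$ on a fixed interval $[-R,R]$. We may use the coordinates $(\psi,\hbar\psi')$, at a cost independent of $\hbar$.

Choose $0\le\chi\in C_c^\infty(\mathbb R\setminus\{0\})$ whose zero set in $[-R,R]$ is $[-r,r]$. For small $r$, we have $V<1$ on $[-r,r]$ with probability close to one. Work on this event, and replace $1-V$ by $Q_s=1-V-s\chi$ with complex $s$. Let $F_\hbar(s)$ be $\hbar$ times the logarithmic norm of the propagator. These functions are subharmonic and locally uniformly bounded.

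For nonreal $s$, $Q_s$ avoids $(-\infty,0]$. Choose a smooth $v$ uniformly close to $\sqrt{Q_s}$. In the variables $v\psi\pm\hbar\psi'$, the generator multiplied by $\hbar$ is uniformly close to $\operatorname{diag}(v,-v)$, and $\operatorname{Re}v\ge c$. An invariant cone then gives

$$F_\hbar(s)\to F(s)=\int_{-R}^R\operatorname{Re}\sqrt{Q_s}\,dt .$$

The function $F$ is continuous everywhere and harmonic off the real axis. The sub-mean inequality on small discs gives $\limsup F_\hbar\le F$ on the real axis.

Now take an upper half-disc, with harmonic measure $\varpi$ from an interior point $s_1$. We have $F_\hbar(s_1)\le\int F_\hbar\,d\varpi$, with equality for $F$. Together with the upper bound, this forces $F_\hbar\to F$ in measure on the diameter.

Consequently, for every $\zeta>0$ and $s_0>0$, the average of $\mathbb P(|F_\hbar(s)-F(s)|>\zeta)$ over $0<s<s_0$ tends to zero, apart from the excluded event. The laws of $V+s\chi$ and $V$ approach each other in total variation as $s\to0$. Letting $s_0\to0$ and then $r\to0$ gives $F_\hbar(0)\to F(0)$ in probability. Finally, $F(0)\to\sqrt{8\pi^2}\,\mathcal A$ as $R\to\infty$. ∎

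### C. The $E$-dependence of the localization length

Reference [5] reports mobility edges on the line $W=4-2|E|$. To treat them, replace Eq. (2) by the affine normalization that sends the smallest and largest site values to $-W/2$ and $W/2$. Put $w=W+2|E|-4$ and $\tilde M=(\max X-\min X)/2$.

Proposition 1 holds with the same proof, the triples now avoiding both extremal sites. By symmetry take $E\le0$. The integrand becomes $\operatorname{arccosh}_+(|u|/2)$, where

$$u(\tau+t)=2+\frac w2-\frac W{2\tilde M}Y(t).$$

Hence $\xi$ is finite exactly when $W>4-2|E|$.

Near a critical point $(W_c,E_c)$ with $0<|E_c|<2$, only one extremum forms a barrier. The proof of Theorem 1 then applies with $V=W_c\mathcal Y/\tilde M$ and without conditioning on $\Omega_+$, whether $W$ or $E$ is varied. Both exponents $\nu_W$ and $\nu_E$ of Ref. [5] are therefore given by Eq. (1).

At $E=0$ both extrema contribute. Equations (14) and (15) still hold, so the exponent is again given by Eq. (1).

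## IV. Concluding remarks

Reference [4] left two questions open. The first concerns the Harris criterion. Equation (1) gives $\nu<2$ exactly for $p>7/3$, and the sharp lower bound in this family is $\nu\ge1$. There is no conflict with the theorem of Chayes *et al.* [6], which assumes independent disorder. Here the normalization fixes the extreme site energy, so the critical point does not fluctuate between samples.

The second question is why $W_c=4$ for every $p$. By Eq. (3), this is the width at which the extreme site energy first pushes $E=0$ out of the local band $[\varepsilon_j-2,\varepsilon_j+2]$. The number $4$ is the bandwidth, as it is for slowly varying potentials [10].

Some points lie outside our results. At $p=5$ we have found the exponent but not the possible logarithmic correction. For $1<p\le2$, Theorem 1 describes the vanishing of the exponential decay rate, and it does not assert that states with $W<4$ are extended. We also have no closed form for the law of $\Gamma^\infty(z)$.

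In conclusion, the localization length diverges with the exponent in Eq. (1) for every $p>1$, so the dependence of $\nu$ on $p$ survives in the infinite system. For $2<p<5$, the single variable $(W-4)L^{1/\nu}$ governs both branches, and the critical transmission is that of one self-similar random barrier.

## References

[1] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[2] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[3] F. A. B. F. de Moura and M. L. Lyra, Phys. Rev. Lett. **81**, 3735 (1998).

[4] H. Shima, T. Nomura, and T. Nakayama, Phys. Rev. B **70**, 075116 (2004).

[5] Y. Zhao, S. Duan, and W. Zhang, arXiv:0908.3871.

[6] A. B. Harris, J. Phys. C **7**, 1671 (1974); J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[7] J. W. Kantelhardt, S. Russ, A. Bunde, S. Havlin, and I. Webman, Phys. Rev. Lett. **84**, 198 (2000); S. Nishino, K. Yakubo, and H. Shima, Phys. Rev. B **79**, 033105 (2009); G. M. Petersen and N. Sandler, arXiv:1302.5330.

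[8] J. P. Santos Pires, N. A. Khan, J. M. Viana Parente Lopes, and J. M. B. Lopes dos Santos, arXiv:1903.02335.

[9] B. Hetényi, L. M. Martelo, and A. Lászlóffy, arXiv:2604.06400.

[10] S. Das Sarma, S. He, and X. C. Xie, Phys. Rev. Lett. **61**, 2144 (1988).

[11] J. M. Luck, arXiv:cond-mat/0409117.

[12] T. W. Burkhardt, G. Györgyi, N. R. Moloney, and Z. Rácz, arXiv:0707.2753; N. R. Moloney, K. Ozogány, and Z. Rácz, arXiv:1109.5360.

[13] C. Mönch, arXiv:2607.21374.

[14] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed. (Cambridge University Press, 1985).

[15] J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990), Lemma 2.6.

[16] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[17] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[18] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorems 4.1 and 5.1.

[19] M. Christ and A. Kiselev, J. Funct. Anal. **179**, 426 (2001).
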